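\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\kk{\Bbbk}
\def\D{\mathcal D}
\def\Dcf{\mathcal D_{\mathsf{cf}}}
\def\dA{\mathscr A}
\def\dB{\mathscr B}
\def\dC{\mathscr C}
\def\dE{\mathscr E}
\def\dR{\mathscr R}
\def\dS{\mathscr S}
\def\mG{\mathsf G}
\def\mI{\mathsf I}
\def\mJ{\mathsf J}
\def\mL{\mathsf L}
\def\mM{\mathsf M}
\def\mN{\mathsf N}
\def\mP{\mathsf P}
\def\mX{\mathsf X}
\def\mY{\mathsf Y}
\def\Lot{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\prf}{perf}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\title[Smoothness of twisted tensor products]{Smoothness of twisted tensor products of DG algebras: a short proof and a correction}
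\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential graded algebras, perfect modules, twisted tensor product}

\begin{document}

\begin{abstract}
A short self-contained proof is given of Orlov's theorem on regularity and smoothness of twisted tensor products of finite-dimensional DG algebras. It uses neither the Auslander construction nor semi-orthogonal decompositions. For products with a deformed differential, the original proof relies on a flatness property that can fail, and a six-dimensional example shows that the statement can fail with it. The theorem is proved here under a weaker form of this property, which is automatic if the differential is not deformed, or if the first factor is non-positive or has zero differential.
\end{abstract}

\maketitle

\section*{Introduction}

Smooth and proper differential graded (DG) algebras play the role of smooth projective varieties in noncommutative geometry. Finite-dimensional DG algebras are easy to write down, but it is usually hard to decide whether they are smooth. For this reason one looks for operations that preserve smoothness.

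One such operation is the twisted tensor product, defined for algebras in \cite{CSV} and developed for DG algebras over a noncommutative base by Orlov \cite{Or23}. His main theorem \cite[Th.~3.13]{Or23} concerns a DG twisted tensor product $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ of regular finite-dimensional DG algebras, where $\tau$ twists the multiplication and $\nabla$ deforms the differential. It asserts that $\dC$ is regular if the kernel of the projection $\dC\to\dB$ lies in the external radical, and that $\dC$ is smooth if, moreover, the semisimple part of $\dB$ is separable.

The original proof embeds the category of perfect $\dC$-modules in a larger regular category. It depends on three results of \cite{Or20}: the structure theorem for semisimple DG algebras, the existence of finite-dimensional models for perfect modules, and the DG Auslander construction. It also needs the representability theorem of \cite{BV} and the theorem of \cite{LS} on smoothness of gluings. Goodbody's recent argument \cite[Prop.~2.6]{Go26} obtains strong generation from the radical filtration, but it reaches smoothness through the same five results.

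The proof in this paper quotes none of them. We show that any DG ideal inside the external radical can be replaced by a nilpotent one (see Lemma~\ref{nil}). Regularity and smoothness are then read off from the filtration of the diagonal bimodule by the powers of this ideal (see Theorems~\ref{lift} and~\ref{main}). The one consequence of \cite{BV} that we need is proved directly (see Lemma~\ref{cf}).

Several of the ideas have appeared before. The reduction to the perfectness of $\dB$ over $\dC$ is Orlov's, and Lemma~\ref{nil} extends his comparison of the two DG radicals \cite[Lemma~2.4]{Or20}. Radical filtrations are used for modules in \cite{Or23,Go26} and for the diagonal bimodule in \cite[Lemma~3.2]{Go24}. Raedschelders and Stevenson \cite[Lemma~5.6]{RS} deduce smoothness from the perfectness of a separable quotient and apply this to connective DG algebras; Lemma~\ref{bimod} is a variant of their argument. Our contribution is to run these arguments over an arbitrary regular or smooth quotient, so that no structure theory is required.

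The statement itself needs a correction. The proof in \cite{Or23} asserts, without argument, that $\dC$ is semi-flat over $\dA$. This is true for $\nabla=0$ but not in general, and \emph{for arbitrary $\nabla$ the theorem as stated there is false} (see Example~\ref{counter}). We prove it under condition \eqref{F} below, which follows from semi-flatness. Thus we cover every product to which the original proof applies. No hypothesis has to be added if $\nabla=0$, or if $\dA$ is non-positive or has zero differential (see Proposition~\ref{auto}). In particular, the examples constructed in \cite{Or23,Or24} are not affected. In the last section we treat the companion result for proper DG algebras \cite[Th.~2.16]{Or23} in the same way.

\section{Preliminaries}

\subsection{DG algebras and perfect modules}
We work over an arbitrary field $\kk$, and $\otimes$ means $\otimes_{\kk}$. Modules are right DG modules unless stated otherwise, and ideals are two-sided. For derived categories, semi-free resolutions and derived tensor products we refer to \cite{Ke}.

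For an object $X$ of a triangulated category, let $\gen X1$ consist of the direct summands of finite sums of shifts of $X$. Let $\gen Xn$ consist of the direct summands of objects $P$ that fit in a triangle $P'\to P\to P''$ with $P'\in\gen X{n-1}$ and $P''\in\gen X1$. By the octahedral axiom, an extension of objects from $\gen Xm$ and $\gen Xn$ lies in $\gen X{m+n}$. Hence an exact functor that sends $X$ into $\gen Ym$ sends $\gen Xn$ into $\gen Y{mn}$.

Let $\dE$ be a DG algebra with derived category $\D(\dE)$. The {\sf perfect} modules form the subcategory $\prf\dE=\bigcup_n\gen{\dE}n$. The modules with finite-dimensional total cohomology form the subcategory $\Dcf(\dE)$. One calls $\dE$ {\sf proper} if $\dE\in\Dcf(\dE)$, {\sf regular} if $\prf\dE=\gen{\dE}n$ for some $n$, and {\sf smooth} if $\dE$ is perfect as a bimodule, i.e.\ lies in $\gen{\dE\otimes\dE}n$ for some $n$. These properties are invariant under quasi-isomorphisms. A smooth proper DG algebra is regular, since for perfect $\mP$ we have $\mP\cong\mP\Lot_{\dE}\dE\in\gen{\mP\otimes\dE}n\subseteq\gen{\dE}n$.

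\subsection{Modules and bimodules over regular DG algebras}
The first lemma is a special case of \cite[Th.~1.3]{BV}. Our proof combines two standard tools: the ghost lemma \cite{Kel,Ch} and the vanishing of phantom maps into a dual object (cf.\ \cite{CS,HL}).

\begin{lemma}\label{cf}
Over a proper regular DG algebra $\dE$, every right or left module with finite-dimensional cohomology is perfect.
\end{lemma}

\begin{proof}
The duality $\mathbf R\!\Hom_{\dE}(-,\dE)$ between perfect right and left modules shows that the opposite DG algebra is regular too. So it is enough to consider right modules.

Let $\prf\dE=\gen{\dE}n$ and $\mM\in\Dcf(\dE)$. Starting from $\mM_0=\mM$, complete the action maps to triangles
\[
\mM_i\otimes\dE\longrightarrow\mM_i\xrightarrow{\ g_i\ }\mM_{i+1}.
\]
Since $\dE$ is proper, induction gives $\mM_i\in\Dcf(\dE)$ and $\mM_i\otimes\dE\in\gen{\dE}1$. Thus the cone of $g=g_{n-1}\cdots g_0$ is perfect. We will show that $g=0$; then $\mM[1]$ is a direct summand of this cone.

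The action maps are surjective on cohomology, so $g_i$ kills all morphisms from $\gen{\dE}1$ to $\mM_i$. It follows by induction that $g_{j-1}\cdots g_0$ kills all morphisms from $\gen{\dE}j$ to $\mM$. Indeed, given a triangle $P'\to P\to P''$ with $P'\in\gen{\dE}{j-1}$ and $P''\in\gen{\dE}1$, a composite $P\to\mM\to\mM_{j-1}$ vanishes on $P'$, factors through $P''$, and is killed by $g_{j-1}$. Therefore $g$ kills all morphisms from perfect modules to $\mM$.

Let $\mL=\mM_n^*$ be the $\kk$-dual left module. As $\mM_n\in\Dcf(\dE)$, the map $\mM_n\to\mL^*$ is a quasi-isomorphism. Hence for semi-free $\mP$ there is a natural isomorphism
\[
\Hom_{\D(\dE)}(\mP,\mM_n)\cong H^0(\mP\otimes_{\dE}\mL)^*.
\]
We may take $\mM$ semi-free, and then it is a directed union of finitely generated semi-free submodules $\mP_\alpha$. Now $g$ is a linear functional on $H^0(\mM\otimes_{\dE}\mL)=\varinjlim H^0(\mP_\alpha\otimes_{\dE}\mL)$ that vanishes on every term. So $g=0$.
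\end{proof}

\begin{lemma}\label{bimod}
Let $\dE$ be a proper regular DG algebra and let $\dS$ be a smooth one. Let $\mX$ be an $\dE$-$\dS$-bimodule and $\mY$ an $\dS$-$\dE$-bimodule, both with finite-dimensional cohomology. Then $\mX\Lot_{\dS}\mY$ is a perfect $\dE$-bimodule.
\end{lemma}

\begin{proof}
By Lemma~\ref{cf}, $\mX$ and $\mY$ are perfect over $\dE$, so $\mX\otimes\mY$ is a perfect $\dE$-bimodule. The exact functor $\mX\Lot_{\dS}(-)\Lot_{\dS}\mY$ sends $\dS\otimes\dS$ to $\mX\otimes\mY$, and hence preserves perfect bimodules. Apply it to $\dS$.
\end{proof}

Following \cite{Or20}, a finite-dimensional DG algebra $\dE$ is called {\sf separable} if it is derived Morita equivalent to a finite product $D$ of separable division algebras. We only need the fact that \emph{a separable DG algebra is smooth}. This instance of Morita invariance is contained in Lemma~\ref{bimod}: the algebra $D$ is smooth, $\dE$ is regular because $\prf\dE\cong\prf D$, and $\dE\cong\mX\Lot_D\mY$ for the bimodules giving the equivalence.

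\section{Finite-dimensional DG algebras}

\subsection{Ideals in the external radical}
Let $\dC$ be a finite-dimensional DG algebra. The Jacobson radical $J$ of the underlying algebra is a nilpotent graded ideal. The DG ideal $\mJ_+(\dC)=J+dJ$ is called the {\sf external radical} \cite{Or20}. It need not be nilpotent.

\begin{lemma}\label{nil}
Every DG ideal $\mI\subseteq\mJ_+(\dC)$ contains a nilpotent DG ideal $\mN$ of $\dC$ such that $\dC/\mN\to\dC/\mI$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\mN=\{x\in\mI\cap J\mid dx\in J\}$. This is a DG ideal by the Leibniz rule, and it is nilpotent because it lies in $J$. We must show that $\mI/\mN$ is acyclic.

The image of $\mI$ in the semisimple algebra $\dC/J$ is an ideal, so it has a unit element. Thus there is $e\in\mI$ with $x-ex\in J$ for all $x\in\mI$. As $\mI$ and $J$ are graded, we may replace $e$ by its component of degree $0$. Write $e=u+dv$, where $u,v\in J$ have degrees $0$ and $-1$. If $x\in\mI$ and $dx\in\mN$, then
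\[
x-d(vx)=(x-ex)+ux+v\,dx
\]
lies in $\mI\cap J$ and has differential $dx\in J$. So it lies in $\mN$, and $x$ is a boundary in $\mI/\mN$.
\end{proof}

\subsection{Regularity and smoothness}
We now lift both properties from a quotient (cf.\ \cite[Prop.~3.11]{Or23}).

\begin{theorem}\label{lift}
Let $\dC$ be a finite-dimensional DG algebra and let $\mI\subseteq\mJ_+(\dC)$ be a DG ideal.
\begin{itemize}
\item[(1)] If $\dC/\mI$ is regular and is perfect as a right $\dC$-module, then $\dC$ is regular.
\item[(2)] If $\dC/\mI$ is smooth and $\dC$ is regular, then $\dC$ is smooth.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{nil}, we may assume that $\mI^r=0$ for some $r$. Put $\dS=\dC/\mI$. The bimodule $\dC$ is an iterated extension of the quotients $\mG_i=\mI^i/\mI^{i+1}$, $0\le i<r$, of successive powers of $\mI$. These are finite-dimensional $\dS$-bimodules.

(1) Let $\prf\dS=\gen{\dS}n$ and $\dS\in\gen{\dC}m$. For $\mP\in\prf\dC$, the $\dS$-module $\mP\Lot_{\dC}\mG_i$ has finite-dimensional cohomology. By Lemma~\ref{cf} it lies in $\gen{\dS}n$, so as a $\dC$-module it lies in $\gen{\dC}{mn}$. Therefore $\mP\cong\mP\Lot_{\dC}\dC$ lies in $\gen{\dC}{rmn}$.

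(2) By Lemma~\ref{bimod}, each $\mG_i\cong\mG_i\Lot_{\dS}\dS$ is a perfect $\dC$-bimodule. Hence so is $\dC$.
\end{proof}

\section{Twisted tensor product and smoothness}

\subsection{DG twisted tensor products}
Let $\dR\to\dA$ and $\dR\to\dB$ be morphisms of DG algebras. Suppose that the first has a left inverse $\pi\colon\dA\to\dR$, also a morphism of DG algebras, with kernel $\mI_{\dA}$. Suppose also that $\dB$ is {\sf semi-flat} as a left $\dR$-module: it is flat as a graded module, and $(-)\otimes_{\dR}\dB$ preserves quasi-isomorphisms. The following is \cite[Def.~2.15]{Or23}, written out in full.

\begin{definition}\label{ttp}
A {\sf DG twisted tensor product} $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ is a DG algebra structure on the graded space $\dA\otimes_{\dR}\dB$ such that
\begin{itemize}
\item[(1)] $a\mapsto a\otimes1$ is a morphism of DG algebras, $b\mapsto1\otimes b$ is a morphism of graded algebras, and $(a\otimes1)(1\otimes b)=a\otimes b$;
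\item[(2)] the projection $p\colon\dC\to\dB$, $a\otimes b\mapsto\pi(a)b$, is a morphism of DG algebras.
\end{itemize}
\end{definition}

The notation records the maps $\tau(b\otimes a)=(1\otimes b)(a\otimes1)$ and $\nabla(b)=d(1\otimes b)-1\otimes db$. The projection $p$ is surjective with kernel $\mI_{\dA}\otimes_{\dR}\dB$, and it identifies $\dR\otimes_{\dA}\dC$ with $\dB$ as a right $\dC$-module. Consider the condition
\begin{equation}\label{F}
\dR\Lot_{\dA}\dC\longrightarrow\dR\otimes_{\dA}\dC\cong\dB\quad\text{is a quasi-isomorphism.}\tag{F}
\end{equation}
It holds whenever $\dC$ is semi-flat as a left $\dA$-module, which is the property used in \cite{Or23}. In particular, \emph{it always holds when $\nabla=0$}, because then $(-)\otimes_{\dA}\dC\cong(-)\otimes_{\dR}\dB$ as functors to complexes.

\begin{theorem}\label{main}
Let $\dR,\dA,\dB$ be finite-dimensional, and let $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ satisfy \eqref{F}. Suppose that $\dA$ and $\dB$ are regular and that $\mI_{\dA}\otimes_{\dR}\dB\subseteq\mJ_+(\dC)$. Then $\dC$ is regular. If, moreover, $\dB/\mJ_+(\dB)$ is separable or $\dB$ is smooth, then $\dC$ is smooth.
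\end{theorem}

\begin{proof}
By Lemma~\ref{cf}, $\dR$ is perfect over $\dA$. Hence $\dB\cong\dR\Lot_{\dA}\dC$ is perfect over $\dC$. Theorem~\ref{lift} with $\mI=\Ker p$ shows that $\dC$ is regular, and that it is smooth if $\dB$ is.

A surjection of finite-dimensional algebras maps the radical onto the radical, so $p$ maps $\mJ_+(\dC)$ onto $\mJ_+(\dB)$. Since $\Ker p\subseteq\mJ_+(\dC)$, we get $\dC/\mJ_+(\dC)\cong\dB/\mJ_+(\dB)$. If this DG algebra is separable, then it is smooth, and Theorem~\ref{lift}(2) applies with $\mI=\mJ_+(\dC)$.
\end{proof}

\subsection{Products with a deformed differential}
It remains to discuss condition \eqref{F} for $\nabla\ne0$. For two large classes of first factors it is no restriction.

\begin{proposition}\label{auto}
Let $\dR,\dA,\dB$ be finite-dimensional, with $\dA$ regular. If $\dA$ is concentrated in non-positive degrees or has zero differential, then every DG twisted tensor product $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ satisfies \eqref{F}.
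\end{proposition}

\begin{proof}
In the first case, let $\mP_\bullet\to\dR$ be the bar resolution, $\mP_j=\dR\otimes\dA^{\otimes j}\otimes\dA$. The degrees occurring in the complexes $\mP_j\otimes_{\dA}\dC$ have a common upper bound. In the second case, let $\mP_\bullet\to\dR$ be the minimal graded projective resolution over $\dA$. It is finite. Indeed, if $J$ is the radical of $\dA$, then $\bigoplus_j(\mP_j/\mP_jJ)[j]$ is the cohomology of $\dR\Lot_{\dA}(\dA/J)$, and this is finite-dimensional because $\dR$ is perfect by Lemma~\ref{cf}.

As a graded left $\dA$-module, $\dC=\dA\otimes_{\dR}\dB$ is flat. So the sequence of complexes
\[
\cdots\longrightarrow\mP_1\otimes_{\dA}\dC\longrightarrow\mP_0\otimes_{\dA}\dC\longrightarrow\dB\longrightarrow0
\]
is exact. In both cases only finitely many of its terms contribute to each total degree, and hence its total complex is acyclic. Up to a shift, this total complex is the cone of the morphism in \eqref{F}.
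\end{proof}

In general, condition \eqref{F} cannot be omitted.

\begin{example}\label{counter}
Let $\dR=\kk$. Let $\dA=\kk[x]/(x^3)$ with $\deg x=1$, $dx=x^2$ and $\pi(x)=0$. It is quasi-isomorphic to $\kk$, and so it is smooth and regular. Let $\dB=\kk[f]/(f^2-f)\cong\kk\times\kk$, placed in degree $0$. Put
\[
\dC=\kk\langle x,f\rangle/(x^3,\ fx,\ f^2-f),\qquad dx=x^2,\quad df=xf.
\]
The elements $1,x,x^2,f,xf,x^2f$ span $\dC$. They are linearly independent, as one sees by sending $x$ and $f$ to the matrices $\left(\begin{smallmatrix}x&x\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ over $\kk[x]/(x^3)$. The derivation $d$ is well defined, since in the free algebra
\[
d(x^3)=x^4,\qquad d(fx)=x(fx)+(fx)x,\qquad d(f^2-f)=x(f^2-f)+(fx)f.
\]
It squares to zero because $d(x^2)=0$ and $d(xf)=x^2f-x^2f=0$.

The inclusion $\dA\to\dC$ and the projection $p\colon\dC\to\dB$, $x\mapsto0$, are morphisms of DG algebras. So $\dC$ is a DG twisted tensor product. The ideal $\Ker p$ is spanned by the elements of positive degree, so it is nilpotent and lies in the radical. Thus all hypotheses of \cite[Th.~3.13]{Or23} hold, including separability.

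However, the cohomology of $\dC$ has the basis $1$, $y=x^2f$. Hence $\dC$ is quasi-isomorphic to its subalgebra $\Lambda=\kk[y]/(y^2)$, where $\deg y=2$ and $dy=0$. The $\Lambda$-module $\kk$ has the semi-free resolution
\begin{equation}\label{res}
\bigoplus_{i\ge0}z_i\Lambda,\qquad \deg z_i=i,\quad dz_0=0,\quad dz_{i+1}=z_iy.
\end{equation}
It shows that $\kk\Lot_{\Lambda}\kk$ has infinite-dimensional cohomology, so $\kk$ is not perfect. By Lemma~\ref{cf}, $\dC$ is not regular, and therefore not smooth. Condition \eqref{F} fails because $\kk\Lot_{\dA}\dC\cong\dC$ has cohomology in degree $2$.
\end{example}

\section{Proper DG algebras}

The two lemmas of Section~1 also give \cite[Th.~2.16]{Or23}, with the same correction. We recall the terminology. A morphism $\dC\to\dB$ is {\sf respectable} if $\dC$ is proper and the restrictions of the objects of $\Dcf(\dB)$ generate $\Dcf(\dC)$ as a thick subcategory. A {\sf regular (smooth) realization} of $\dC$ consists of a proper regular (smooth) DG algebra $\dS$ and a $\dC$-$\dS$-bimodule $\mX$ that defines a fully faithful functor $(-)\Lot_{\dC}\mX\colon\prf\dC\to\prf\dS$.

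\begin{theorem}\label{proper}
Let $\dR,\dA,\dB$ be proper, and let $\dC=\dA\otimes_{\dR}^{\nabla,\tau}\dB$ satisfy \eqref{F}. Suppose that $\dR$ is perfect over $\dA$, that $\dB$ is regular, and that $p$ is respectable. Then $\Dcf(\dC)=\prf\dC$. If $\dC$ has a regular (smooth) realization, then it is regular (smooth).
\end{theorem}

\begin{proof}
By \eqref{F}, $\dB$ is perfect over $\dC$. By Lemma~\ref{cf}, so is every object of $\Dcf(\dB)$. As $p$ is respectable, the first assertion follows.

Given a realization, put $\mY=\mathbf R\!\Hom_{\dS}(\mX,\dS)$. Since $\mX$ is perfect over $\dS$, both $\mX$ and $\mY$ have finite-dimensional cohomology, and full faithfulness gives isomorphisms of bimodules
\[
\dC\cong\mathbf R\!\Hom_{\dS}(\mX,\mX)\cong\mX\Lot_{\dS}\mY.
\]
By the first assertion, $\mY\in\gen{\dC}m$ for some $m$. If $\prf\dS=\gen{\dS}n$, then any perfect $\dC$-module $\mP\cong(\mP\Lot_{\dC}\mX)\Lot_{\dS}\mY$ lies in $\gen{\dC}{mn}$. So $\dC$ is regular. If $\dS$ is smooth, then $\dC$ is smooth by Lemma~\ref{bimod}.
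\end{proof}

\begin{remark}
Condition \eqref{F} is needed here as well, because the projection in Example~\ref{counter} is respectable. To see this, it suffices to show that $\kk$ generates $\Dcf(\Lambda)$. Let $0\ne\mM\in\Dcf(\Lambda)$, and let $m_0$ represent a nonzero cohomology class of the highest degree $j$. As there is no cohomology above degree $j$, we can successively solve $dm_{i+1}=m_iy$. By \eqref{res}, this gives a morphism $\kk[-j]\to\mM$ that is nonzero on cohomology. Its cone has cohomology of smaller dimension, and we conclude by induction.
\end{remark}

\begin{thebibliography}{Go26}

\bibitem[BV]{BV} A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

\bibitem[CSV]{CSV} A.~\v{C}ap, H.~Schichl, J.~Van\v{z}ura, \emph{On twisted tensor products of algebras}, Comm. Algebra 23 (1995), 4701--4735.

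\bibitem[Ch]{Ch} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.

\bibitem[CS]{CS} J.~D.~Christensen, N.~P.~Strickland, \emph{Phantom maps and homology theories}, Topology 37 (1998), 339--364.

\bibitem[Go24]{Go24} I.~Goodbody, \emph{Reflecting perfection for finite-dimensional differential graded algebras}, Bull. Lond. Math. Soc. 56 (2024), 3689--3707; cited from arXiv:2310.02833.

\bibitem[Go26]{Go26} I.~Goodbody, \emph{Additive invariants of finite-dimensional DG-algebras}, arXiv:2610.26302.

\bibitem[HL]{HL} M.~Hovey, K.~Lockridge, \emph{Homological dimensions of ring spectra}, arXiv:1001.0902.

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[Kel]{Kel} G.~M.~Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. 61 (1965), 847--854.

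\bibitem[LS]{LS} V.~A.~Lunts, O.~M.~Schn\"urer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. 108 (2014), 1226--1276.

\bibitem[Or20]{Or20} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020), 107096.

\bibitem[Or23]{Or23} D.~Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys 78 (2023), 853--880; cited from arXiv:2305.19799.

\bibitem[Or24]{Or24} D.~Orlov, \emph{Twisted tensor product, smooth DG algebras, and noncommutative resolutions of singular curves}, arXiv:2405.04738.

\bibitem[RS]{RS} T.~Raedschelders, G.~Stevenson, \emph{Proper connective differential graded algebras and their geometric realizations}, Eur. J. Math. 8 (2022), 574--598; cited from arXiv:1903.02849.

\end{thebibliography}

\end{document}
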